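# The asymptotic number of diagonally symmetric alternating sign matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the number of $n\times n$ diagonally symmetric alternating sign matrices up to a relative error $O(n^{-4})$, with all constants in closed form. This proves the asymptotic formula conjectured by Behrend, Fischer and Koutschan. Previously only the leading term of the logarithm was known. We also allow a weight on the diagonal, and deduce a central limit theorem for the number of nonzero diagonal entries.

## 1. Introduction

An alternating sign matrix (ASM) is a square matrix with entries $0,\pm1$ in which the nonzero entries of each row and column alternate in sign and sum to $1$. Let $D_n$ be the number of $n\times n$ ASMs equal to their transpose (DSASMs). The sequence begins $1,2,5,16,67,368,2630$. Most of the symmetry classes listed by Robbins [R] have product formulas (see [Kup] and [BFK, §2]), from which asymptotics follow directly. For DSASMs no product formula seems to exist.

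**Previous results.** Put $\Lambda=3\sqrt3/4$. Behrend, Fischer and Koutschan [BFK] found a Pfaffian formula for $D_n$. The underlying six-vertex Pfaffian was found independently in [GGMW]. In [BFK, §11] it is proved that
$$\log D_n=\tfrac12n^2\log\Lambda+o(n^2).$$
From exact values for $n\le1000$, the same authors conjectured an asymptotic expansion with leading behaviour $C\Lambda^{n^2/2}3^{n/4}n^{-5/72}$, where $C$ was known only numerically. Kumari [Ku] has proved their conjectures on off-diagonally symmetric ASMs. To my knowledge, the asymptotic conjecture has remained open.

**New results.**

**Theorem 1.** As $n\to\infty$,
$$D_n=C\,\Lambda^{n^2/2}\,3^{n/4}\,n^{-5/72}\left(1-\frac{385}{31104\,n^2}+\frac{8\cos(\frac{\pi n}2+\frac{3\pi}8)}{9\sqrt{6\pi}\;n^{5/2}}+\frac{8\log n}{243\pi^2n^4}+O(n^{-4})\right),$$
where
$$C=\frac{2^{1/12}\pi^{1/6}}{3^{13/72}\,\Gamma(1/3)^{1/3}}\exp\left(\frac{\zeta'(-1)}6-\frac{7\zeta(3)}{48\pi^2}\right)=0.7235285213673\ldots$$

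At $n=20$ the relative error of this formula is already below $2\cdot10^{-6}$.

We prove a weighted version. Let $X_n(s)$ be the sum over $n\times n$ DSASMs of $s^{\#\{\text{nonzero diagonal entries}\}}$, with $X_0=1$. For $s\ge1$ write $s=2\cos(b/3)$ with $b\in[0,\pi]\cup i[0,\infty)$, and set
$$\tau=\cos b=\frac{s(s^2-3)}2,\qquad G=\frac{(1+s)^2}{2(2+s)},\qquad \chi_\infty=\frac\pi8-\frac{b^2}{2\pi},\qquad \kappa=\frac8{9\sqrt{6\pi}},$$
$$\omega(k)=\cosh\frac{\pi k}2-\cosh bk,\qquad \log\mathcal E(s)=\int_{\mathbb R}\frac{\omega(k)^2\,dk}{4k\sinh\frac{\pi k}2\,\sinh\pi k\,\sinh\frac{3\pi k}2},$$
$$C_A=2^{5/12}\,3^{-7/36}\,\pi^{1/3}\,\Gamma(1/3)^{-2/3}\,e^{\zeta'(-1)/3}.$$

**Theorem 2.** Let $z=n+(1+\tau)/2$. Uniformly for $s$ in compact subsets of $[1,\infty)$,
$$\begin{aligned}\log X_n(s)={}&\frac{n(n+1)}2\log\Lambda+\frac n2\log(2G)-\frac5{72}\log z+\log C(s)-\frac{385}{31104\,z^2}\\&-\frac{\kappa\tau\cos(\frac{\pi n}2-\chi_\infty)}{z^{5/2}}+\frac{8\tau^4\log z}{243\pi^2z^4}+O\left(\frac{|1-\tau^2|}{n^3}+\frac1{n^4}\right),\end{aligned}\tag{1.1}$$
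where $C(s)>0$ is given by $C(s)^2=\frac12s\sqrt{2G}\,C_A\,\mathcal E(s)$.

**Corollary 3.** Let $S_n$ be the number of nonzero diagonal entries of a uniformly random $n\times n$ DSASM. Then $(S_n-n/3)/\sqrt n$ converges in distribution to a centred Gaussian of variance $5/36$.

**Method.** Hietala [H], following Colomo and Pronko [CP], counted the states of a six-vertex model whose boundary creates arrows. At Kuperberg's cube root of unity, she used a Fourier transform and orthogonal polynomials to split the homogeneous determinant into a hypergeometric product and a residual determinant. The diagonal of a DSASM is also an arrow-creating boundary, which suggests looking for analogous polynomials.

Here the relevant polynomials are not hypergeometric. However, after factors given by Fourier integrals are removed, they satisfy a small perturbation of an integral equation with a hypergeometric solution. The use of such an equation is modelled on [GC], the three-term relation (4.7) deforms one of Stroganov [S], and the constant is found by differentiating in a parameter, as in [W]. The only result about DSASMs that we assume is the Pfaffian formula.

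## 2. From the Pfaffian to a polynomial problem

Let $a_{ij}=[u^iv^j]K(u,v)$, where
$$K(u,v)=\frac{v-u}{1-uv}\left(s^2+\frac{(1+u)(1+v)}{1-u-v}\right).$$
The formula of [BFK, §4], with all other weights equal to $1$, states that
$$X_n=\operatorname{Pf}(a_{ij})_{0\le i,j\le n-1}\quad(n\text{ even}),\qquad X_n=s\operatorname{Pf}(a_{ij})_{1\le i,j\le n-1}\quad(n\text{ odd}).\tag{2.1}$$
By Cayley's identity (see [Kn]), the minor of a skew-symmetric matrix with rows $0,\dots,n-1$ and columns $1,\dots,n$ is a product of two Pfaffians. It equals $\operatorname{Pf}_{[0,n-1]}\operatorname{Pf}_{[1,n]}$ for even $n$, and $\operatorname{Pf}_{[0,n]}\operatorname{Pf}_{[1,n-1]}$ for odd $n$. Hence
$$\det(a_{ij})_{0\le i<n,\ 1\le j\le n}=X_nX_{n+1}/s.\tag{2.2}$$

Define
$$q=1-u+u^2,\qquad p=(1-2u)(2-u),\qquad \rho=1+(s^2-3)\frac qp,\qquad m=\frac{uq}{(1+u)p},$$
and, for a rational function $P$,
$$(LP)(u)=P\Big(\frac1{1-u}\Big)-\rho(u)P(u).$$
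Put $Q_j=u^j(u-1)$. Partial fractions in $v$ give, for $j\ge1$,
$$[v^j]K=\frac{(1-u)\rho\,u^j+u(1-u)^{-j-1}}m=\frac{LQ_j}m.\tag{2.3}$$

Let $L_N:\operatorname{span}(u,\dots,u^N)\to\mathbb C[[u]]/(u^N)$ be the map induced by $L$, and let $\Delta_N$ be its determinant in the monomial bases. We may compute $\Delta_N$ using the basis $u,Q_1,\dots,Q_{N-1}$. Since $(Lu)(0)=1$, $(LQ_j)(0)=0$ and $u/m=2+O(u)$, equations (2.2) and (2.3) give
$$X_{N-1}X_N=s\,2^{N-1}\Delta_N.\tag{2.4}$$

In particular $\Delta_N>0$. So there is a unique monic polynomial $P_N$ of degree $N+1$ with $P_N(0)=0$ and $LP_N=O(u^N)$. It satisfies
$$LP_N=h_Nu^N+O(u^{N+1}),\qquad h_N=\frac{\Delta_{N+1}}{\Delta_N}=\frac{X_{N+1}}{2X_{N-1}}.\tag{2.5}$$

## 3. Scalar factors

From now on $s>1$. The case $s=1$ will follow by continuity. Put
$$u(\theta)=\frac{\sin(\theta/3)}{\sin((\theta+\pi)/3)},\qquad w=\tan\frac\theta2.$$
The function $u$ has period $3\pi$, and
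$$u(\theta+\pi)=\frac1{1-u(\theta)},\qquad u'=\frac q{2\Lambda}.$$
It maps $-\pi,-\frac\pi2,0,\frac\pi2,\pi,\frac{3\pi}2$ to $\infty,-1,0,\frac12,1,2$. As $\operatorname{Im}\theta\to\pm\infty$ we have $u=e^{\pm i\pi/3}+O(e^{-2|\operatorname{Im}\theta|/3})$.

We regard functions of $u$ as functions of $\theta$. Then $LP(\theta)=P(\theta+\pi)-\rho(\theta)P(\theta)$, and
$$\rho(\theta)=\frac{\cos\frac{2\theta+\pi}3+\cos\frac{2b}3}{\cos\frac{2\theta+\pi}3+\cos\frac\pi3},\qquad \rho(\theta-\pi)\rho(\theta)\rho(\theta+\pi)=1-\frac{\tau^2}{\cos^2\theta}.\tag{3.1}$$
The only pole of $\rho$ in $|\operatorname{Re}\theta|\le\pi$ is at $\pi/2$, with residue $-\sqrt3\,\tau/s$.

Let $\mu(\theta)=1+\tau/\cos\theta$ and $r(k)=\omega(k)/(k\sinh\frac{3\pi k}2)$. The classical Fourier integral
$$\log\frac{\cos\theta+\cos b}{\cos\theta+\cos b'}=\int_{\mathbb R}\frac{\cosh b'k-\cosh bk}{k\sinh\pi k}\,e^{k\theta}\,dk$$
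gives
$$\log\rho(\theta)=\int_{\mathbb R}r(k)e^{k(\theta+\pi/2)}dk,\qquad \log\mu(\theta)=\int_{\mathbb R}\frac{\omega(k)e^{k\theta}}{k\sinh\pi k}\,dk.\tag{3.2}$$
The first formula holds for $-\pi\le\operatorname{Re}\theta\le0$, and the second for $\theta\in i\mathbb R$. Define $g$ and $\alpha$ by
$$\log g(\theta)=-\int_{\mathbb R}\frac{r(k)\sinh k\theta}{2\sinh\frac{\pi k}2}\,dk,\qquad \log\alpha(\theta)=-\int_{\mathbb R}\frac{r(k)\sinh k(\theta-\frac\pi2)}{2\sinh\pi k}\,dk.$$
Since $\operatorname{Re}b<\pi$, both logarithms are holomorphic and bounded on a strip slightly wider than $|\operatorname{Re}\theta|\le\pi$. By (3.2), for $\theta\in i\mathbb R$,
$$g(\theta)=\rho(\theta)g(\theta+\pi),\qquad \alpha(\theta-\pi)=\rho(\theta-\pi)\alpha(\theta+\pi).\tag{3.3}$$
Since $\rho(-\pi/2)=s^2/3$, we also have
$$g(0)=\alpha(\tfrac\pi2)=\alpha(0)\alpha(\pi)=1,\qquad g(\tfrac\pi2)^{-1}=\alpha(-\tfrac\pi2)=s/\sqrt3.\tag{3.4}$$

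For $-\pi\le\operatorname{Re}\theta\le0$ put $E(\theta)=g(\theta+\pi)\alpha(\theta)$. Adding the two integrals gives
$$\log E(\theta)=-\int_{\mathbb R}\frac{\omega(k)\sinh k(\theta+\frac\pi2)}{2k\sinh\frac{\pi k}2\,\sinh\pi k}\,dk.\tag{3.5}$$
So for $\theta=iy$ with $y$ real,
$$E(\theta-\pi)=\mu E(\theta),\qquad E(\theta)=\mu^{-1/2}e^{-i\chi(y)},\qquad \chi(y)=\int_{\mathbb R}\frac{\omega(k)\sin ky}{4k\sinh^2\frac{\pi k}2}\,dk.\tag{3.6}$$
It follows that $\alpha(\theta)/\alpha(\theta-\pi)=\rho(\theta)/\mu(\theta)$. Continuing this identity to $\theta=\pi$ gives
$$\exp\int_{\mathbb R}\frac{r(k)\,dk}{2\cosh\frac{\pi k}2}=\frac{\alpha(0)}{\alpha(\pi)}=\frac{1-\tau}{4-s^2}=G,\tag{3.7}$$
where the value at $s=2$ is taken by continuity.

The function $\chi$ is real and odd, and $\chi(+\infty)=\chi_\infty$ by Dirichlet's integral. The formula $\int_{\mathbb R}(\cosh ak-1)\sinh^{-2}(\pi k/2)\,dk=\frac4\pi(1-a\cot a)$ gives
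$$\chi'(y)=\frac{\tau b\sin b+\tau^2y\tanh y}{\pi(\cosh^2y-\tau^2)}.$$
For $s\ge2$ the apparent singularity is removable, and $\chi'$ is jointly continuous in $(s,y)$ by (3.6). For $s\le2$ we have $\cosh^2y-\tau^2\ge\sinh^2y$. Hence, for any fixed $s_1$, uniformly in $s\in(1,s_1]$,
$$\chi'(y)\sinh^2y=\frac{\tau^2y}\pi+O(1)\quad(y>0),\qquad \chi(y)=\chi_\infty+O(ye^{-2y})\quad(y\ge1).\tag{3.8}$$

## 4. An integral equation

In Sections 4 and 5 all estimates are for large $N$ and are uniform in $s\in(1,s_1]$. We write $A\lesssim B$ for $A=O(B)$, and $\|\cdot\|$ for the norm of $L^2(-1,1)$.

### 4.1. Operators

On the line $\theta=iy$ we use the variables
$$t=\tanh\frac y2,\qquad \delta=1-t^2,\qquad c=\frac1{\cosh y}=\frac\delta{1+t^2},$$
and regard $E$ and $\mu$ as functions of $t\in(-1,1)$. On this line $w=it$ and $\cos(\theta/2)=\delta^{-1/2}$. Also $\mu=1+\tau c\ge t^2$, so $|E|=|\mu E|^{-1}\le1/|t|$. Put
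$$M=\frac{1-\tau^2c^2/2}{1+\tau c},\qquad \nu=N+\frac\tau2,\qquad W=|t|^{2\nu}.$$
We have $\log M=-\tau c-\tau^3c^3/3+O(c^4)$ and $\log|t|=-c-c^3/3+O(c^5)$ as $c\to0$. Therefore
$$|Mt^{2N}-W|\lesssim t^{2N-2}\big(|1-\tau^2|\,\delta^3+\delta^4\big).\tag{4.1}$$

Define
$$\Omega(w,t)=\frac{w\,\delta}{t(it-w)(1+iwt)},\qquad\text{so that}\qquad \Omega(it',t)=\frac1{t-t'}-\frac1t-\frac{t'}{1-tt'}.$$
With all $t$-integrals taken over $(-1,1)$, set
$$Hf(t')=\frac1{2\pi}\int\frac{f(t)\,dt}{1-tt'},\qquad \mathcal Cf(t')=\frac1{2\pi i}\,\mathrm{PV}\!\!\int f(t)\,\Omega(it',t)\,dt,$$
$$\lambda(f)=-\frac1{2\pi i}\int t^{N-1}\delta^{1/2}cEf\,dt,$$
$$Sf=(Mt^{2N}-W)f-\frac{\tau^2t^Nc^2}{\delta^{1/2}\mu E}\;\mathcal C\big[t^N\delta^{1/2}Ef\big].$$

In the variable $y$, the operator $H$ is unitarily equivalent to convolution with $1/(4\pi\cosh(y/2))$. So $\|H\|\le\frac12$. Boundedness of the Hilbert transform then gives $\|\mathcal Cf\|\lesssim\|f/t\|$.

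For fixed $j$ and $a\ge0$, the $L^\infty$, $L^2$ and $L^1$ norms of $t^{N-j}\delta^a$ are $O(N^{-a})$, $O(N^{-a-1/2})$ and $O(N^{-a-1})$ respectively. Consequently
$$|\lambda(f)|+\|Sf\|\lesssim\min\big(N^{-2}\|f\|,\ N^{-5/2}\|f\|_\infty\big),\tag{4.2}$$
$$\|Sf/t\|_1\lesssim N^{-5/2}\|f\|.\tag{4.3}$$

### 4.2. The reduction

Let $N\ge1$. Call a rational function $P(u)$ *admissible* if:

- $P=O(u^{N+1})$ at infinity;
- its finite poles are simple, and avoid $e^{\pm i\pi/3}$ and the images of the lines $\operatorname{Re}\theta\in\pi\mathbb Z$;
- $F:=LP$ is $O(u^N)$ at $0$.

For such $P$ define
$$B(w)=\frac{F(\theta)\cos(\theta/2)}{\alpha(\theta)\,w^N}\quad(|\operatorname{Re}\theta|<\pi),\qquad Z(\theta)=g(\theta)P(\theta)\quad(0\le\operatorname{Re}\theta\le\pi),$$
and put $f(t)=B(it)$.

The function $B$ is meromorphic in the $w$-plane cut along $\{i/t:0<|t|\le1\}$. It tends to $0$ at $\pm i$, because $F=O(e^{-2|\operatorname{Im}\theta|/3})$. In particular $f$ is bounded. Expanding at $\theta=\pm\pi$ and using (3.3), we find for $j\ge1$:
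$$P\sim au^j\ \ (u\to\infty)\quad\Longrightarrow\quad B(w)\sim\frac{a\Lambda^j}{\alpha(\pi)}\,w^{j-N-1}\ \ (w\to\infty).\tag{4.4}$$

Let $\theta_j$ be the poles of $Z$ in its strip, and put
$$Z^\circ(\theta)=P(0)+\sum_j\big(\operatorname{Res}_{\theta_j}Z\big)\big(\cot(\theta-\theta_j)+\cot\theta_j\big),\qquad \xi=\frac{\tau\,i^N\lambda(f)}{\sqrt2}.$$
Define the rational function $B^\circ$ by requiring that $B^\circ(w)+\xi/(w-1)$ equal $B(\infty)$ plus the sum of the principal parts of $B$.

**Lemma 4.** For admissible $P$,
$$Z(\theta)=Z^\circ(\theta)+\frac1{2\pi i}\int(it)^N\delta^{1/2}Ef\;\Omega(w,t)\,dt\qquad(0<\operatorname{Re}\theta<\pi),\tag{4.5}$$
$$B(w)=B^\circ(w)+\frac\xi{w-1}-\frac1{2\pi}\int\frac{\Phi(t)\,dt}{1+iwt},\qquad \Phi=Wf+Sf-\frac{\tau^2(-it)^Nc^2}{\delta^{1/2}\mu E}Z^\circ.\tag{4.6}$$
Put $\Theta=\|B^\circ(i\,\cdot)\|+\sup_{i\mathbb R}|Z^\circ|$. Then for large $N$,
$$\|f\|\lesssim\Theta,\qquad|\xi|\lesssim N^{-2}\Theta,\qquad\|\Phi/t\|_1\lesssim N^{-1/2}\Theta.$$

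*Proof.* Write $\hat F=F/\alpha$. For $\theta\in i\mathbb R$, equation (3.3) gives
$$Z(\theta+\pi)-Z(\theta)=E\hat F=(it)^N\delta^{1/2}Ef.$$
Integrate $(Z-Z^\circ)(\eta)\,(\cot(\eta-\theta)-\cot\eta)$ around the strip $0\le\operatorname{Re}\eta\le\pi$. The first factor is bounded and vanishes at $0$ and $\pi$. The second decays at $\pm i\infty$, and on $i\mathbb R$ its product with $d\eta$ is $\Omega(w,t)\,dt$. This proves (4.5).

Since $P$ has period $3\pi$, equation (3.1) gives
$$\rho(\theta-\pi)F(\theta+\pi)+\rho(\theta-\pi)\rho(\theta+\pi)F(\theta)+F(\theta-\pi)=\frac{\tau^2}{\cos^2\theta}P(\theta).\tag{4.7}$$
Take $\theta\in i\mathbb R$ and put $Z_{\rm av}=\frac12(Z(\theta)+Z(\theta+\pi))$, so that $Z(\theta)=Z_{\rm av}-\frac12E\hat F$. Divide (4.7) by $\alpha(\theta-\pi)$ and use (3.3) and (3.6). The result is
$$\hat F(\theta+\pi)+\hat F(\theta-\pi)+M\hat F(\theta)=\frac{\tau^2c^2}{\mu E}Z_{\rm av}.$$
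By (4.5) and Plemelj's formula, $Z_{\rm av}=Z^\circ+i^N\mathcal C[t^N\delta^{1/2}Ef]$.

The points $\theta+\pi$ and $\theta-\pi$ correspond to the right and left sides of the cut at $w=i/t$. The boundary values of $B$ there are $\mp(-it)^N\sin(\theta/2)\,\hat F(\theta\pm\pi)$. Therefore
$$B_{\rm right}(i/t)-B_{\rm left}(i/t)=it\,\Phi(t),\tag{4.8}$$
and Cauchy's formula gives (4.6).

At $w=it$, equation (4.6) reads $f=B^\circ(it)+\xi/(it-1)-H\Phi$. The estimates follow from $\|HW\|\le\frac12$, (4.2) and (4.3). ∎

To identify $B^\circ$ in applications, suppose that $P$ is regular at $\theta=\pi/2$. By (3.4), (4.5) and $\Omega(1,t)=-c/t$, the term $-\rho P$ of $F$ contributes
$$\frac{\tau Z(\pi/2)}{\sqrt2}=\frac{\tau Z^\circ(\pi/2)}{\sqrt2}+\xi\tag{4.9}$$
to the residue of $B$ at $w=1$.

### 4.3. The unperturbed equation

**Lemma 5.** For real $\nu\ge0$ let
$$B_\nu(w)=\frac{\Gamma(\nu+\frac23)\Gamma(\nu+\frac43)}{\Gamma(\nu+\frac12)\Gamma(\nu+\frac32)}\;{}_2F_1\Big(\frac16,\frac56;\nu+\frac32;\frac{w^2}{1+w^2}\Big),\qquad f_\nu(t)=B_\nu(it).$$
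Then
$$B_\nu(w)=1-\frac1{2\pi}\int\frac{|t|^{2\nu}f_\nu(t)}{1+iwt}\,dt.\tag{4.10}$$
In particular $(1+HW)f_\nu=1$ and $0\le f_\nu\le1$.

*Proof.* The function $B_\nu$ is bounded and holomorphic in the cut plane, and $B_\nu(\infty)=1$ by Gauss's sum. Write $\phi(x)={}_2F_1(\frac16,\frac56;\nu+\frac32;x)$. The jump formula [DLMF, 15.2.3], Euler's transformation and $\Gamma(\frac16)\Gamma(\frac56)=2\pi$ give
$$\phi(x+i0)-\phi(x-i0)=i\,(1-1/x)^{\nu+1/2}\phi(1-x)\qquad(x>1).$$
With $x=1/\delta$, this is (4.8) for $B_\nu$ with $\Phi=|t|^{2\nu}f_\nu$. So (4.10) follows from Cauchy's formula. Euler's integral gives $f_\nu\ge0$, and then (4.10) gives $f_\nu\le1$. ∎

## 5. The ratio of consecutive determinants

Write $\nabla a_N=a_{N+2}-a_N$. Call a sequence *negligible* if it has the form $i^Na_N+O(N^{-5})$ with $a_N=O(N^{-4})$ and $\nabla a_N=O(N^{-5})$. If $e_N$ is negligible, then so is its real part, and pairing consecutive terms gives
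$$\sum_{j\ge0}e_{N+2j}=O(N^{-4}).\tag{5.1}$$

**Proposition 6.** With $z=\nu+\frac12$,
$$\log\frac{h_N}{\Lambda^{2N+1}G\,B_\nu(0)}=\frac{2\kappa\tau\sin(\frac{\pi N}2-\chi_\infty)}{z^{5/2}}-\frac{64\tau^4\log N}{243\pi^2N^5}+O\Big(\frac{|1-\tau^2|}{N^4}\Big)+e_N,$$
where $e_N$ is negligible.

*Proof.* **Step 1: an exact formula.** Apply Lemma 4 to $P_N$, rescaled so that $B(\infty)=1$. Then $Z^\circ=0$, and $B^\circ=1$ by (4.9). Since $u\sim w/\Lambda$ at $0$, equations (2.5), (3.7) and (4.4) give
$$h_N=\Lambda^{2N+1}G\,B(0).\tag{5.2}$$
In particular $B(0)$ is real. With $f_*(t)=1/(it-1)$, the integral equation is
$$(1+HW)f=1+\xi f_*-HSf.\tag{5.3}$$
Multiply by $Wf_\nu$ and integrate. The kernel of $H$ is symmetric and $HWf_\nu=1-f_\nu$, so
$$\int Wf=\int Wf_\nu+\xi\int Wf_\nu f_*-\int(1-f_\nu)Sf.$$
Insert this in (4.6) at $w=0$, and use (4.10) at $w=0$ and $w=-1$. As $B_\nu$ is even, we obtain
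$$B(0)=B_\nu(0)-\xi B_\nu(1)-\frac1{2\pi}\int f_\nu\,Sf\,dt.\tag{5.4}$$

**Step 2: replacing $f$ by $f_\nu$.** Let $R=(1+HW)^{-1}$, so that $\|R\|\le2$. By (5.3),
$$f=f_\nu+\xi Rf_*-RHSf.$$
From (4.2) we get $\|f-f_\nu\|\lesssim N^{-5/2}+N^{-2}\|f-f_\nu\|$. Hence $\|f-f_\nu\|$ and $\xi$ are $O(N^{-5/2})$. By (4.3), replacing $f$ by $f_\nu$ in the integral in (5.4) costs $O(N^{-5})$.

Next, $\|Rf_*-f_*\|=\|RHWf_*\|\lesssim N^{-1/2}$, so $\lambda(Rf_*)=O(N^{-5/2})$ by (4.2). Therefore
$$\lambda(f)=\lambda(f_\nu)-\lambda(RHSf_\nu)+O(N^{-5}).$$
The middle term is $O(N^{-9/2})$, and we now bound its difference. Since $\nabla t^N=-\delta t^N$, the bounds (4.2) hold for $\nabla\lambda$ and $\nabla S$ with an extra factor $N^{-1}$. The resolvent identity gives
$$\|\nabla R\|\lesssim\|\nabla W\|_\infty\lesssim N^{-1},\qquad\|\nabla f_\nu\|\lesssim\|\nabla W\|\lesssim N^{-3/2}.$$
By the product rule, $\nabla[\lambda(RHSf_\nu)]=O(N^{-11/2})$. Thus $i^N(\lambda(f)-\lambda(f_\nu))$ is negligible.

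The numbers $B_\nu(0)$ and $B_\nu(1)$ are $1+O(N^{-1})$. Multiplying or dividing by them therefore preserves negligibility.

**Step 3: the oscillating term.** Put $a(y)=t^N\delta^{1/2}\mu^{-1/2}f_\nu$ and $x=\sinh y=2t/\delta$. The function $a$ is real and $a(-y)=(-1)^Na(y)$. Hence
$$i^N\lambda(f_\nu)=-\frac1\pi\operatorname{Im}\left(i^N\int_0^\infty\frac{a\,e^{-i\chi}}{x(1+x^2)}\,dx\right).$$
We compare the last integral with $e^{-i\chi_\infty}I_\nu$, where
$$I_\nu=\int_0^\infty t^\nu\delta^{1/2}f_\nu\,\frac{dx}{x^3}.$$
As $t\to1$ we have $\mu^{-1/2}=t^{\tau/2}(1+O(\delta^2))$. Together with (3.8), this shows that the difference equals $\int_0^1t^N\psi f_\nu\,dt$, with $\psi$ independent of $N$ and $|\psi|\lesssim t^{-4}\delta^3$. This integral is $O(N^{-4})$. Applying $\nabla$ to it gives $O(N^{-5})$, by the bound on $\nabla f_\nu$. So its contribution is negligible.

The quadratic transformation of ${}_2F_1(\frac16,\frac56;\nu+\frac32;\cdot)$ [DLMF, §15.8(iii)] gives
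$$t^\nu\delta^{1/2}f_\nu=B_\nu(0)\,(x/2)^\nu\,{}_2F_1\big(\tfrac\nu2+\tfrac13,\tfrac\nu2+\tfrac23;\nu+\tfrac32;-x^2\big).$$
The Mellin transform of ${}_2F_1$ then gives
$$\frac{I_\nu}{B_\nu(0)}=\frac{\Gamma(\frac43)\Gamma(\frac53)\Gamma(\frac\nu2-1)\Gamma(\nu+\frac32)}{2^{\nu+1}\Gamma(\frac\nu2+\frac13)\Gamma(\frac\nu2+\frac23)\Gamma(\frac\nu2+\frac52)}=\frac{I}{\nu^{5/2}}\Big(1-\frac{85}{72\nu}+\cdots\Big),\qquad I=\frac{16\sqrt\pi}{9\sqrt3}.$$
Also $B_\nu(1)=1-\frac5{72\nu}+\cdots$. Both are complete asymptotic series in $1/\nu$. Hence, for an absolute constant $c_0$,
$$I_\nu B_\nu(1)/B_\nu(0)=Iz^{-5/2}\big(1+c_0z^{-2}+O(z^{-3})\big).$$
Since $I/(\pi\sqrt2)=2\kappa$, we conclude that
$$-\xi\,\frac{B_\nu(1)}{B_\nu(0)}=2\kappa\tau z^{-5/2}\sin\Big(\frac{\pi N}2-\chi_\infty\Big)+\text{negligible}.\tag{5.5}$$

**Step 4: the logarithmic term.** Since $B(0)$ is real, we need only the real part of $-\frac1{2\pi}\int f_\nu Sf_\nu$. By (4.1), the first summand of $S$ contributes $O(|1-\tau^2|N^{-4}+N^{-5})$.

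For the second summand, use
$$\Omega(it',t)\,dt=\frac{dy}{\sinh^2y\,(\coth y'-\coth y)}.$$
Its contribution to the real part is the absolutely convergent integral
$$\frac{\tau^2}{8\pi^2}\iint_{\mathbb R^2}\frac{a(y)}{\sinh^2y}\,\frac{a(y')}{\cosh^2y'}\,D(y,y')\,dy\,dy',\qquad D=\frac{\sin(\chi(y')-\chi(y))}{\coth y'-\coth y}.\tag{5.6}$$
If $yy'<0$, then $|D|\le\frac12$. If $y,y'>0$, then Cauchy's mean value theorem and (3.8) give
$$D=-\frac{\tau^2}\pi\log N+O\big(1+|y-\log N|+|y'-\log N|\big).$$
The quadrant $y,y'<0$ contributes the same amount as the quadrant $y,y'>0$.

For $y>0$ we have $0\le a/\sinh^2y\lesssim e^{-5y/2}\exp(-Ne^{-y})$. Hence
$$\int_0^\infty\frac{a}{\sinh^2y}\,\big(1+|y-\log N|\big)\,dy\lesssim N^{-5/2}.$$
As in Step 3, both $\int_0^\infty a\sinh^{-2}y\,dy$ and $\int_0^\infty a\cosh^{-2}y\,dy$ equal $I_\nu+O(N^{-4})$. So (5.6) equals
$$-\frac{\tau^4I^2}{4\pi^3}\,\frac{\log N}{N^5}+O(N^{-5}),\qquad\text{where}\quad\frac{I^2}{4\pi^3}=\frac{64}{243\pi^2}.$$
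Insert this and (5.5) in the real part of (5.4). Taking the logarithm of $B(0)/B_\nu(0)$ costs a further $O(N^{-5})$, and (5.2) completes the proof. ∎

**Summation.** Let $\ell(z)=-\frac5{72}\log z-\frac{385}{31104}z^{-2}$. Stirling's series gives, with $z=\nu+\frac12$,
$$\log B_\nu(0)=-\frac5{36z}+\frac{25}{7776z^3}+O(z^{-5})=\ell(z+1)-\ell(z-1)+O(z^{-5}).$$
Let $Y_n(s)$ be $\log X_n(s)$ minus all the explicit terms on the right of (1.1) other than $\log C(s)$. By (2.5) and Proposition 6,
$$Y_{N+1}-Y_{N-1}=O(|1-\tau^2|N^{-4})+\text{negligible}.$$
By (5.1), $Y_{n+2j}-Y_n=O(|1-\tau^2|n^{-3}+n^{-4})$, uniformly in $j\ge0$ and $s\in(1,s_1]$. Each $Y_n$ is continuous in $s$, so this bound also holds at $s=1$.

We have thus proved (1.1) with $C(s)$ replaced by $C_{\rm even}(s)$ or $C_{\rm odd}(s)$, according to the parity of $n$. These two functions are positive and continuous on $[1,\infty)$. It remains to identify them.

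## 6. The two constants agree

Fix $s>1$ with $\tau\ne0$. Let $n$ be odd and $N=n+1$. Solve the system $\sum_{j=1}^na_{ij}v_j=\delta_{i0}$ for $0\le i<n$. By Cramer's rule, (2.1) and (2.2),
$$v_n=\frac{(X_n/s)^2}{X_nX_{n+1}/s}=\frac{X_n}{sX_{n+1}}.$$
By (2.3), the polynomial $Q=\sum_jv_jQ_j$ satisfies $LQ=m+O(u^N)$. A direct calculation gives
$$LQ^*=-2s\tau\,m\qquad\text{for}\qquad Q^*=\frac{1+(s^2-2)u}{1+u}.$$
So $P=Q^*+2s\tau Q$ is admissible, with $P(0)=1$ and $P\sim2s\tau v_nu^N$ at infinity.

Here $Z^\circ=1$. Besides its pole at $\pi/2$, the function $F$ has a pole at $\theta=-\pi/2$ with residue $s\tau/\sqrt3$. Since $N$ is even, (3.4) and (4.9) give
$$B^\circ(w)=\frac\tau{\sqrt2}\Big(\frac1{w+1}+\frac1{w-1}\Big).$$
In particular $\Theta=O(1)$. Multiply (4.6) by $w$ and let $w\to+\infty$. By (4.4) and Lemma 4,
$$2s\tau v_n\Lambda^N/\alpha(\pi)=\sqrt2\,\tau+O(N^{-1/2}).$$
Since $\alpha(\pi)=G^{-1/2}$, this says that $X_{n+1}/X_n\sim\sqrt{2G}\,\Lambda^{n+1}$ along odd $n$. Comparing with (1.1) gives $C_{\rm even}(s)=C_{\rm odd}(s)$. By continuity this holds for all $s\ge1$. We denote the common value by $C(s)$.

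## 7. The value of the constant

A dot denotes $\partial/\partial s$. In this section estimates are locally uniform in $s>1$.

**Proposition 7.** $\ \partial_s\log\Delta_N=N\,\partial_s\log G+\partial_s\log\mathcal E+o(1)$.

*Proof.* **A contour formula.** For $v\ne0$ put
$$R_v(u)=\frac u{(1-v)u-1},\qquad \Pi_v=R_v-L_N^{-1}(LR_v).$$
Then $\Pi_v(0)=0$ and $L\Pi_v=O(u^N)$. Since $LR_v=1/(u-v)-\rho R_v$, we have
$$\Pi_v=R_v+L_N^{-1}(\rho R_v)+\sum_{j=0}^{N-1}v^{-j-1}L_N^{-1}u^j.$$
At $u=v$ the first term is $-v/q(v)$ and the second is a polynomial in $v$. Therefore
$$\partial_s\log\Delta_N=-\sum_{j=0}^{N-1}[u^j]\big(\dot\rho\,L_N^{-1}u^j\big)=-\operatorname{Res}_{v=0}\ \dot\rho(v)\,\Pi_v(v).$$

Put $P^\eta(\theta)=u'(\eta)\,\Pi_{u(\eta)}(u(\theta))$ and $T(\eta)=P^\eta(\eta)$. If $\operatorname{Re}\eta\notin\pi\mathbb Z$, then $P^\eta$ is admissible, has $B(\infty)=0$, and has a pole of residue $1$ at $\theta=\eta+\pi$. The function $T$ is holomorphic in $|\operatorname{Re}\eta|<\pi$ except at $0$, and is bounded at $\pm i\infty$.

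Write $\varepsilon=e^{-|\operatorname{Im}\eta|}$, so that $\dot\rho=O(\varepsilon^{2/3})$ at $\pm i\infty$. Let $\Gamma_+$ and $\Gamma_-$ be the upward lines $\operatorname{Re}\eta=\frac{3\pi}4$ and $\operatorname{Re}\eta=-\frac\pi2+\frac1N$. The residue theorem gives
$$\partial_s\log\Delta_N=\frac1{2\pi i}\Big(\int_{\Gamma_-}-\int_{\Gamma_+}\Big)\dot\rho\,T\,d\eta+T(\tfrac\pi2)\operatorname{Res}_{\pi/2}\dot\rho.\tag{7.1}$$

**Elementary bounds.** Let $\frac\pi4\le|\operatorname{Re}\eta|\le\frac{3\pi}4$ and $w_\eta=\tan(\eta/2)$. Then $|\operatorname{Re}w_\eta|$ is comparable to $\varepsilon$, and $|\cos(\eta/2)|$ is comparable to $\varepsilon^{-1/2}$. Both $|it-w_\eta|$ and $|1+iw_\eta t|$ are $\gtrsim\delta+\varepsilon$.

A pole of $F$ of residue $1$ at $\eta$ gives $B$ the principal part
$$\beta_\eta(w)=\frac1{2\cos(\eta/2)\,\alpha(\eta)\,w_\eta^N\,(w-w_\eta)},\qquad\text{with}\quad\|\beta_\eta(i\,\cdot)\|\lesssim|w_\eta|^{-N}.$$
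By the Cauchy–Schwarz inequality and Lemma 4, at $\theta=\eta$ we have
$$\big|\text{integral in (4.5)}\big|+\frac{\big|\text{integral in (4.6)}\big|}{|\cos(\eta/2)|}\lesssim(N\varepsilon)^{-1/2}\,\Theta.\tag{7.2}$$

**The right side.** Let $\eta\in\Gamma_+\cup\{\pi/2\}$. For $P^\eta$ we have $Z^\circ=0$ and $B^\circ=\beta_\eta$. Since $|w_\eta|\ge1$, we get $\Theta\lesssim1$. Hence $T(\eta)=Z(\eta)/g(\eta)=O((N\varepsilon)^{-1/2})$. The corresponding terms of (7.1) are $O(N^{-1/2})$.

**The left side.** Let $\eta\in\Gamma_-$ and $\eta'=\eta+\pi$. For $P^\eta$ we now have
$$Z^\circ(\theta)=g(\eta')\big(\cot(\theta-\eta)+\cot\eta\big),\qquad B^\circ=\beta_\eta-\rho(\eta')\beta_{\eta'}+\frac{\tau Z^\circ(\pi/2)}{\sqrt2\,(w-1)}.$$
On $\Gamma_-$ we have $|w_\eta|^{\pm N}=O(1)$, and $w_{\eta'}=-1/w_\eta$. So $\Theta\lesssim1+|\eta+\frac\pi2|^{-1}$.

To compute $\rho(\eta)T(\eta)$, let $\theta\to\eta$ in the identity
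$$\rho(\theta)P^\eta(\theta)=\frac{Z(\theta+\pi)}{g(\theta+\pi)}-\frac{\alpha(\theta)\,w^NB(w)}{\cos(\theta/2)}.$$
Substituting (4.5) and (4.6) produces three kinds of terms, each to be integrated against $\dot\rho/\rho$.

1. The two integrals and the $\xi$-term are $O((N\varepsilon)^{-1/2}\Theta)$, by (7.2) and Lemma 4. Their total contribution is $O(N^{-1/2}\log N)$.

2. The last two terms of $B^\circ$ give $(-w_\eta^2)^Na_1(\eta)+w_\eta^Na_2(\eta)$. Here $a_1,a_2$ are independent of $N$, holomorphic for $-\frac\pi2<\operatorname{Re}\eta\le-\frac\pi4$, and bounded at $\pm i\infty$. Move the contour to $\operatorname{Re}\eta=-\frac\pi4$, where $|w_\eta|<1$. The contribution tends to $0$ by dominated convergence.

3. The terms $Z^\circ$ and $\beta_\eta$ give
$$\lim_{\theta\to\eta}\left[\frac{g(\eta')\big(\cot(\theta-\eta)+\cot\eta\big)}{g(\theta+\pi)}-\frac{\alpha(\theta)\,w^N}{2\alpha(\eta)\,w_\eta^N\sin\frac{\theta-\eta}2}\right]=\cot\eta-\frac N{\sin\eta}-\frac{E'(\eta)}{E(\eta)}.$$

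For the third kind, move the contour to $\eta=-\frac\pi2+iy$. There $\dot\rho/\rho=\int\dot r(k)e^{iky}dk$ is even in $y$, the function $\cot\eta$ is odd, and $\sin\eta=-\cosh y$. By (3.5) and Parseval's identity,
$$\partial_s\log\Delta_N=N\int_{\mathbb R}\frac{\dot r\,dk}{2\cosh\frac{\pi k}2}+\int_{\mathbb R}\frac{\dot r\,\omega\,dk}{2\sinh\frac{\pi k}2\,\sinh\pi k}+o(1).$$
The first integral is $\partial_s\log G$ by (3.7). The second is $\partial_s\log\mathcal E$. ∎

**Proof of Theorem 2.** At $s=\sqrt3$ we have $\tau=0$ and $G=\mathcal E=1$. Then $S=0$ and $\xi=0$, so (5.2) and (5.4) give $h_N=\Lambda^{2N+1}B_N(0)$ for every $N\ge1$. Also $\Delta_1=1=\Lambda B_0(0)$. In terms of Barnes's function $\mathsf G$,
$$\Delta_N(\sqrt3)=\Lambda^{N^2}\prod_{j=0}^{N-1}\frac{\Gamma(j+\frac23)\Gamma(j+\frac43)}{\Gamma(j+\frac12)\Gamma(j+\frac32)}\sim\frac{\mathsf G(\frac12)\mathsf G(\frac32)}{\mathsf G(\frac23)\mathsf G(\frac43)}\,\Lambda^{N^2}N^{-5/36}.$$
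(This product is the number of all $N\times N$ ASMs.) The constant equals $C_A$, by the classical values
$$\mathsf G(\tfrac12)\mathsf G(\tfrac32)=2^{1/12}e^{3\zeta'(-1)},\qquad \mathsf G(\tfrac23)\mathsf G(\tfrac43)=3^{1/36}e^{8\zeta'(-1)/3}\Big(\frac{\Gamma(1/3)}{\Gamma(2/3)}\Big)^{1/3}.$$

Integrating Proposition 7 from $\sqrt3$ to $s>1$ gives
$$\Delta_N(s)\sim C_A\,\mathcal E(s)\,G^N\Lambda^{N^2}N^{-5/36}.$$
On the other hand, Sections 5 and 6 give
$$X_{N-1}X_N\sim C(s)^2\,(2G)^{N-1/2}\Lambda^{N^2}N^{-5/36}.$$
By (2.4), $C(s)^2=\frac12s\sqrt{2G}\,C_A\,\mathcal E(s)$. Both sides are continuous at $s=1$, so the formula holds there too. ∎

## 8. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** At $s=1$ we have $b=\pi$, $\tau=-1$, $z=n$, $\chi_\infty=-3\pi/8$ and $2G\Lambda=\sqrt3$. Exponentiating (1.1) gives the stated expansion, with $C^2=C_A\,\mathcal E(1)/\sqrt3$.

It remains to evaluate $\mathcal E(1)$. Substitute $x=\pi k/2$ and write $v=2\cosh x$. Then $\log\mathcal E(1)=\int_0^\infty\mathcal R(x)\,dx/x$, where
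$$\mathcal R=\frac{2(v+1)\sinh x}{(v+2)^2\,v\,(v-1)}=2\sinh x\left(-\frac1{6(v+2)^2}+\frac1{36(v+2)}-\frac1{4v}+\frac2{9(v-1)}\right).$$
Expanding in powers of $e^{-x}$ gives
$$\mathcal R=\sum_{j\ge1}\left(\frac{(-1)^jj^2}6+\frac{(-1)^j}{18}-\frac12\cos\frac{j\pi}2+\frac49\cos\frac{j\pi}3\right)e^{-jx}.$$
Hence $\int_0^\infty\mathcal R\,x^{\sigma-1}dx=\Gamma(\sigma)\mathcal D(\sigma)$, where
$$\mathcal D(\sigma)=\frac{2^{3-\sigma}-1}6\,\zeta(\sigma-2)+\Big(\frac1{18}-2^{-\sigma-1}+\frac29(3^{1-\sigma}-1)\Big)(2^{1-\sigma}-1)\,\zeta(\sigma).$$
This holds for $\operatorname{Re}\sigma>3$, and by analytic continuation for $\operatorname{Re}\sigma>-1$. Since $\mathcal D(0)=0$ and $\zeta'(-2)=-\zeta(3)/(4\pi^2)$,
$$\log\mathcal E(1)=\mathcal D'(0)=\frac13\log3-\frac14\log2-\frac{7\zeta(3)}{24\pi^2}.$$
Substituting this in $C^2=C_A\,\mathcal E(1)/\sqrt3$ gives the stated value of $C$. ∎

**Proof of Corollary 3.** Let $\varphi(x)=\log(1+e^x)-\frac12\log(2+e^x)$, so that $\varphi'(0)=\frac13$ and $\varphi''(0)=\frac5{36}$. Fix $x\ge0$. By the uniformity in Theorem 2,
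$$\log\mathbb E\,e^{x(S_n-n/3)/\sqrt n}=n\big(\varphi(x/\sqrt n)-\varphi(0)\big)-\frac{x\sqrt n}3+o(1)\longrightarrow\frac{5x^2}{72}.$$
If moment generating functions converge to that of a probability law on some open interval, not necessarily containing $0$, then the laws converge weakly [MRS]. This proves the corollary. ∎
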